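\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title[State Complexity of Algebraic Series]{The State Complexity of Algebraic Series in Large Characteristic}
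\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic formula for the size of the minimal automaton of an algebraic power series over a finite field of large characteristic, and we identify almost all of its states. The formula holds for every series with doubly transitive Galois group whose ramification meets explicit conditions. For series over $\Q$ with any Galois group, under hypotheses on the poles and branch points, we find the growth exponent of the complexity modulo $p$ up to an error that depends only on the degree. The proofs use difference Galois theory to determine the group generated by the twisted Cartier operators.
\end{abstract}

\maketitle

\section{Introduction}

Let $q=p^r$. By Christol's theorem \cite{Christol,CKMR}, a series $y=\sum{\bf a}(n)x^n\in\F_q[[x]]$ is algebraic exactly when a finite automaton computes ${\bf a}(n)$ from the base-$q$ digits of $n$. Let $N_q({\bf a})$ be the least number of states of such an automaton that reads the lowest digit first and ignores leading zeros. Equivalently, $N_q({\bf a})$ is the number of distinct series
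$$y_{\ell,j}=\sum_{n\ge0}{\bf a}(q^\ell n+j)x^n,\qquad \ell\ge0,\quad 0\le j<q^\ell .$$
Following an idea of Speyer, Bridy bounded this number by geometric means.

\begin{thm}[Bridy \cite{Bridy}]
If $y$ has degree $d$, height $h$ and genus $g$, then $N_q({\bf a})\le(1+o(1))q^{h+d+g-1}$.
\end{thm}

Our subject is the true size of $N_q({\bf a})$ for a given series. Bridy showed that his bound is attained by certain rational functions. He also asked how the complexity of a fixed series in characteristic zero varies with the prime of reduction, and he determined when it stays bounded. Later work has reproved and extended the upper bound \cite{ABC,AY,BCCD,RSY}, and \cite{RSY} gives numerical evidence of its sharpness for $d\ge2$. For irrational series, the counts we know of that hold for all large $p$ concern special examples, such as those of \cite[Section 4]{Bridy}.

Suppose $p>d\ge2$. Let $X$ be the smooth projective curve of $y$, with points taken over $k=\overline\F_p$. Let $S$ be the set of zeros and poles of $x$, let $U=X\setminus S$, and let $e_P$ be the ramification index of $x$ at $P$. For $0<\theta<1$ put
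$$\delta(\theta)=g-1+\sum_{P\in S}\lceil\theta\,v_P(x)\rceil .$$
Call $\theta\in[0,1]$ a \emph{wall} if $\theta e_P\in\Z$ for some $P\in S$. The walls cut $[0,1]$ into open \emph{chambers}, on each of which $\delta(\theta)$ is constant. Let $\delta$ be the maximum of $\delta(\theta)$, and let $\kappa$ be the number of chambers where it is attained.

Let $R$ be the number of distinct vectors $(\res_P(y_{\ell,j}\,dx/x))_{P\in U}$ with $\ell\ge1$ and $y_{\ell,j}\notin\F_q(x)$. If $y\,dx$ has no poles on $U$, then $R=1$. For simple poles there is a closed formula (Remark \ref{rem:R}). Always $\delta\le d+g-1$ and $R\le q^h$.

Finally, let $B$ be the multiset in $k^\times$ that lists $x(P)$ with multiplicity $e_P-1$ for each $P\in U$. A \emph{rotation} is a map $b\mapsto cb$ with $c\ne1$, and an \emph{inversion} is a map $b\mapsto c/b$. We call $y$ \emph{nondegenerate} if $\delta\ge2$ and the following hold.
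\begin{itemize}
\item[(N1)] The Galois group of $y$ over $k(x)$ is doubly transitive.
\item[(N2)] No rotation, and no map $b\mapsto cb^{\pm p^t}$ with $0<t<r$, preserves $B$.
\item[(N3)] At least one of the following is true:
\begin{itemize}
\item[(a)] some integer $e\ge2$ divides $e_P$ for exactly one $P\in S$;
\item[(b)] $d=2$ or $g\ge4|S|^2$, and no inversion preserves $B$;
\item[(c)] the ratios $b/b'$, over ordered pairs of different members of $B$, are distinct.
\end{itemize}
\end{itemize}
Since $|S|\le2d$, every series with Galois group $S_d$ and genus at least $16d^2$ is nondegenerate unless its branch points have a symmetry. Our main result is the following.

\begin{thm}\label{thm:main}
For all $d$ and $h$ there is $p_0$ such that, for $p>p_0$, every nondegenerate $y\in\F_q[[x]]$ of degree $d$ and height $h$ satisfies
$$N_q({\bf a})=\bigl(\kappa+O(1/q)\bigr)\,R\,q^{\delta}.$$
The implied constant depends only on $d$ and $h$.
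\end{thm}

The proof identifies the states (Theorem \ref{thm:states}), and so it sometimes gives an exact count.

\begin{cor}\label{cor:sqrt}
Let $f\in\F_p[x]$ be squarefree of degree $2g+1\ge3$, with $f(0)=1$, and not a polynomial in $x^e$ for any $e\ge2$. If $p>p_0(g)$, the minimal automaton of $1/\sqrt f$ has exactly $p^{g+1}$ states.
\end{cor}

For other Galois groups the exponent can depend on congruence conditions on $p$. Let $y\in\Q[[x]]$ be algebraic of degree $d\ge2$, with Galois group $G$ over $\overline\Q(x)$, and put $\vartheta=x\,d/dx$. The $\overline\Q[\vartheta]$-module generated by the conjugates of $y$, tensored with $\overline\Q(\vartheta)$, is a representation of $G$. Let $(\rho_a)$ be the list of its irreducible constituents, with multiplicity.

Realize an irreducible representation $\rho$ of $G$ as a space of algebraic functions. Near $b\in\overline\Q^\times$, this space has a basis whose members are $(x-b)^{-\alpha}$ times a Laurent series in $x-b$, with $0\le\alpha<1$. Let $B(\rho)$ list $b$ once for each nonzero $\alpha$, and put
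$$\delta_p(\rho)=\min_{t\ge0}\ \sum_{b,\alpha}\{p^t\alpha\},$$
where braces denote the fractional part. This depends only on $p$ modulo $|G|$.

\begin{thm}\label{thm:general}
Suppose that $y\,dx$ has no poles on $U$. Suppose also that whenever $|B(\rho_a)|>32d^2$, no rotation or inversion carries $B(\rho_a)$ onto any $B(\rho_{a'})$, including $a'=a$. Then for all large $p$,
$$\Bigl|\log_pN_p({\bf a}\bmod p)-\sum_a\delta_p(\rho_a)\Bigr|\le C(d),$$
where $C(d)$ depends only on $d$.
\end{thm}

The idea of the proofs is to treat the digit as a variable. The matrix of the transition for the digit $i$ is governed by a linear difference equation in $i$, the Mellin transform of the curve. If that equation has a large Galois group, the transition matrices satisfy no homogeneous relation of bounded degree. A theorem of Larsen and Pink then shows that they generate a group containing $\SL_\delta(\F_q)$.

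The description of states as differentials is due to Speyer and Bridy, and the algebraic Mellin transform is studied in \cite{LS}. Our treatment of its Galois group is modeled on Katz's work on $\ell$-adic convolution groups \cite{KatzCE}, where rotations and inversions play the same roles. The bound in Proposition \ref{prop:large}(1) is of the type proved by Guralnick and Saxl \cite{GS}. A minimum over Frobenius twists like $\delta_p(\rho)$ appears in Bouw's work on $p$-ranks \cite{Bouw}.

Section \ref{Curves} proves the upper bound in Theorem \ref{thm:main}. Section \ref{Difference} computes the difference Galois groups, and Section \ref{Groups} transfers the result to characteristic $p$. The main theorems are proved in Section \ref{Complexity}, and Section \ref{Examples} contains examples.

\section{Curves, Cartier Operators, and the Upper Bound}\label{Curves}

\subsection{States as Differentials}
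We use the notation $S$, $U$, $e_P$ and the notion of a wall for any tame cover $x:Y\to\PP^1$. Write $\OO(U)$ and $\Omega(U)$ for the functions and forms regular on $U$, and put $\nu_P(\omega)=v_P(\omega)+1$. In any local parameter $t$, the Cartier operator is
\begin{equation}\label{eq:cartier}
\C\Bigl(\sum c_nt^n\frac{dt}t\Bigr)=\sum c_{pn}^{1/p}\,t^n\frac{dt}t .
\end{equation}
It kills exact forms, and it maps $\Omega(U)$ onto itself because $U$ is affine. For a \emph{digit} $0\le i<p$ put $\psi_i(\omega)=\C(x^{-i}\omega)$. A \emph{word} is a composition of operators $\psi_i$.

Let $\eta=y\,dx/x$. The words of length $r\ell$ send $\eta$ to the forms $\C^{r\ell}(x^{-j}\eta)=y_{\ell,j}\,dx/x$. We call these the \emph{states}, so there are $N_q({\bf a})$ of them. A form is \emph{rational} if it is pulled back from $\PP^1$. Every form on $X$ is uniquely the sum of a rational form and a form of trace zero, and each $\psi_i$ respects this decomposition.

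For $\theta\in[0,1]$ let
$$V_\theta=\{\omega\in\Omega(U):\nu_P(\omega)>-\theta v_P(x)\text{ for all }P\in S\}.$$
This is the space of forms with poles bounded by $\sum_P\lceil\theta v_P(x)\rceil P$. It contains no nonzero rational form. The function $x$ has a simple zero on $X$, at the place given by the series $y$. So by Riemann-Roch, $\dim V_\theta(X)$ is $\delta(\theta)$ for $0<\theta<1$, and $g$ for $\theta=0,1$. A tame pullback multiplies $\nu_P$ by the ramification index. Hence if $Y$ is the Galois closure and $X=Y/H$, then $V_\theta(X)=V_\theta(Y)^H$.

Let $Z\subset U$ be the union of the fibers of $x$ through the poles of $\eta$ on $U$. Define $W_\theta$ like $V_\theta$, but allowing simple poles on $Z$. Thus $V_\theta$ is the kernel of the residue map $\res:W_\theta\to k^Z$. For $\omega\in W_\theta$, equation \eqref{eq:cartier} gives
\begin{equation}\label{eq:move}
\psi_i\omega\in W_{(i+\theta)/p},\qquad \res_P(\psi_i\omega)=\bigl(x(P)^{-i}\res_P\omega\bigr)^{1/p}\quad(P\in Z).
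\end{equation}

\begin{lem}\label{lem:walls}
On $X$, we have $\dim V_\theta<\delta$ if $\theta$ is a wall, and $\dim(V_\theta\cap V_{\theta'})<\delta$ if $\theta$ and $\theta'$ lie in different chambers.
\end{lem}

\begin{proof}
At an interior wall each $\lceil\theta v_P(x)\rceil$ is the smaller of its one-sided limits, and at least one of them jumps. For the walls $0$ and $1$, note that $x$ has at least two zeros, so $\delta\ge g+1$. Finally, $V_\theta\cap V_{\theta'}\subseteq V_{\theta_0}$ for any wall $\theta_0$ between $\theta$ and $\theta'$.
\end{proof}

For $N=(N_P)_{P\in S}$, or for a single integer $N$, let $\Omega_N$ consist of the $\omega\in\Omega(U)$ with $\nu_P(\omega)\ge-N_P$ on $S$.

\begin{lem}\label{lem:onto}
On a tame cover of genus $g$, let $N>2g$, and let $i/p$ be at distance more than $N/p$ from every wall. Then $\psi_i(\Omega_N)=V_{i/p}$.
\end{lem}

\begin{proof}
For $\omega\in\Omega_N$ we have $\nu_P(\psi_i\omega)\ge-(i/p)v_P(x)-N/p$, and $(i/p)v_P(x)$ is at distance more than $N/p$ from $\Z$. This gives one inclusion.

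Given $\xi\in V_{i/p}$, choose $\omega\in\Omega(U)$ with $\psi_i\omega=\xi$. Suppose $\nu_P(\omega)=-n<-N$. If $p$ divided $n+iv_P(x)$, then \eqref{eq:cartier} would give $\nu_P(\xi)<-(i/p)v_P(x)$, which is false. Take a function $f$ whose only pole is at $P$, of order $n$. Then $df-if\,dx/x$ has $\nu_P=-n$, has $\nu_Q\ge0$ at the other points of $S$, and is killed by $\psi_i$. Subtracting a multiple of it from $\omega$, and repeating, we arrive in $\Omega_N$.
\end{proof}

\subsection{The Upper Bound}
Let $\mathcal R$ be the set of residue vectors of the irrational states with $\ell\ge1$, so that $R=|\mathcal R|$. Let $R'$ be the number of residue vectors of all states with $\ell\ge1$. The next result does not need nondegeneracy.

\begin{prop}\label{prop:upper}
For $p$ large in terms of $d$ and $h$, there are at most $(\kappa+O(1/q))Rq^\delta$ irrational states and $O(R')$ rational states.
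\end{prop}

\begin{proof}
A state with $\ell\ge1$ has at most simple poles on $U$, all in $Z$. At $P\in S$ put $v=v_P(x)$, and choose a local parameter $t$ with $x=t^v$, defined over a bounded extension of $\F_q$. Write $\eta=\sum_{n\ge-h}c_nt^n\,dt/t$. With $\theta=j/q^\ell$, the state is
$$\sum_a\bigl(c_{(a+\theta v)q^\ell}\bigr)^{1/q^\ell}\,t^a\frac{dt}t .$$
If $\theta$ is at distance more than $h/q^\ell$ from every wall, the terms with $a+\theta v\le0$ vanish. So the state lies in $W_\theta$.

Otherwise $\theta$ is within $h/q^\ell$ of a wall $\theta_0$. The terms with $a+\theta_0v<0$ vanish, since then $a+\theta_0v\le-1/d$. If $a+\theta_0v=0$, the index $(a+\theta v)q^\ell$ is bounded, so the coefficient has $O(1)$ possible values. Therefore the states of this kind with a given residue vector lie in $O(1)$ cosets of $V_{\theta_0}$.

By Lemma \ref{lem:walls}, the states with a given residue vector thus lie in $\kappa$ cosets of spaces $V_\theta$ of dimension $\delta$, and in $O(1)$ cosets of smaller ones. Each coset contains at most one rational form.
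\end{proof}

\section{Difference Modules and Their Galois Groups}\label{Difference}

\subsection{The Mellin Transform of a Curve}
In this section $K$ is algebraically closed of characteristic zero. A \emph{difference module} is a finite-dimensional $K(s)$-space with an additive bijection $\sigma$ satisfying $\sigma(c(s)v)=c(s+1)\sigma(v)$. We need two invariants.

Let $\OO_\infty$ be the local ring at $s=\infty$. If the module has an $\OO_\infty$-lattice $\Lambda$ with $\sigma\Lambda=\Lambda$, its \emph{spectrum} is the multiset of eigenvalues of $\sigma$ on $\Lambda/s^{-1}\Lambda$. By the Jordan-H\"older theorem this does not depend on $\Lambda$. Subquotients, duals and tensor products inherit such lattices, with the expected spectra.

Let $A(s)$ be the matrix of $\sigma$ in a basis, and let $\theta\in K$. For large $L$, write the elementary divisors of $A(s-L)\cdots A(s+L)$ at $s=\theta$ as $(s-\theta)^{w_1},\dots,(s-\theta)^{w_n}$. The integers $w_i$ are the \emph{exponents} at $\theta$. They do not depend on $L$ or on the basis. A module of rank one whose exponents all vanish has $A=c\,u(s+1)/u(s)$, so in a suitable basis $A$ is the constant $c$.

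For a cover $x:Y\to\PP^1$ over $K$, put $\nabla f=df-sf\,dx/x$ and
$$M(Y)=\frac{\Omega(U)\otimes K(s)}{\nabla(\OO(U)\otimes K(s))},\qquad \sigma\bigl(c(s)\omega\bigr)=c(s+1)\,x^{-1}\omega .$$
Let $\vartheta$ act on meromorphic forms by $\vartheta(f\,dx/x)=df$. Then $\M(Y)=K[\vartheta]\,\Omega(U)$ is a module over $\mathcal D=K[x,x^{-1}]\langle\vartheta\rangle$.

\begin{lem}\label{lem:mellin}
Let $Y$ have genus $g$, and write $M=M(Y)$ and $\M=\M(Y)$.
\begin{enumerate}
\item The map $V_\theta\otimes K(s)\to M$ is injective.
\item $M$ has dimension $2g-2+|S|$, and its spectrum is that of $x^{-1}$ on $\Omega(U)/\OO(U)\,dx$.
\item $M=K(s)\otimes_{K[s]}\M$, where $s$ acts on $\M$ as $\vartheta$.
\item Suppose $x$ has a simple zero. Then $\M\to M$ has kernel $K[x,x^{-1}]\,dx/x$. Let $a_\theta$ and $c_\theta$ count the zeros and the poles $P$ of $x$ with $\theta e_P\in\Z$, each count being reduced by one if $\theta\in\Z$. At $\theta$, the negative exponents have sum at least $-a_\theta$, the positive ones have sum at most $c_\theta$, and the total is $c_\theta-a_\theta$.
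\end{enumerate}
\end{lem}

\begin{proof}
For $P\in S$ we have $\nu_P(\nabla f)=v_P(f)$. So if $\nabla f\in V_\theta\otimes K(s)$, then $\sum_{P\in S}v_P(f)>0$, and $f=0$. This proves (1).

Let $f$ have its only pole at $P\in S$, of order $n>2g$. Then in $M$,
\begin{equation}\label{eq:reduce}
\bigl(s+n/v_P(x)\bigr)\,f\,dx/x=\omega',
\end{equation}
where $\omega'\in\Omega(U)$ has $\nu_P>-n$ and has $\nu_Q\ge0$ elsewhere on $S$. The same relation holds in $\M$. So for large $N$ the space $\Omega_N$ spans $M$, and it generates the same $\OO_\infty$-module $\Lambda_\infty$ as $\Omega(U)$ does. The relations on $\Omega_N$ are the $\nabla f$ with $v_P(f)\ge-N$ on $S$, and Riemann-Roch gives the dimension. Clearly $\sigma\Lambda_\infty=\Lambda_\infty$. Since $f\,dx/x=s^{-1}df$ in $M$, the space $\Lambda_\infty/s^{-1}\Lambda_\infty$ is a quotient of $\Omega(U)/\OO(U)\,dx$. Both have dimension $2g-2+|S|$, which proves (2).

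For (3), suppose $\sum_{t\le T}\vartheta^t\omega_t=0$ with $\omega_t\in\Omega(U)$ and $T\ge1$. At $P\in U$, the operator $\vartheta$ lowers $\nu_P$ by at most $e_P$, and by exactly $e_P$ if $e_P\nmid\nu_P$. If $\nu_P(\omega_T)<e_P$, the top term could not cancel. So $\omega_T=f\,dx/x$ with $f\in\OO(U)$, and adding $s^{T-1}\nabla f$ to $\sum s^t\omega_t$ lowers its degree. Thus the kernel of $\Omega(U)[s]\to\M$ is $\nabla(\OO(U)[s])$.

For (4), expansion at the simple zero shows that a function killed by a nonzero polynomial in $\vartheta$ is a Laurent polynomial. Let $\Lambda_N$ be the image of $K[\vartheta]\Omega_N$ in $M$. Then $\Lambda_N$ and $\sigma\Lambda_N=\Lambda_{N+(x)}$ both lie in $\Lambda^+=\Lambda_{N+(x)_0}$. By \eqref{eq:reduce}, raising $N_P$ from $n-1$ to $n$ enlarges $K[\vartheta]\Omega_N$ by one dimension, on which $\vartheta$ acts as $-n/v_P(x)$. Passing to $N+(x)_0$ from either $N$ or $N+(x)$ adds exactly one monomial $x^a\,dx/x$. So the parts of $\Lambda^+/\Lambda_N$ and $\Lambda^+/\sigma\Lambda_N$ supported on $\theta+\Z$ have lengths $a_\theta$ and $c_\theta$. Computing $A$ in a basis of $\Lambda_N$ gives the claim.
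\end{proof}

Now let $Y\to\PP^1$ be Galois with group $G$. Let $\pi\in K[G]$ be a primitive idempotent belonging to an irreducible representation $\rho$, and put $M_\rho=\pi M(Y)$. By Lemma \ref{lem:mellin}(2), its spectrum is $B(\rho)^{-1}$. For $X=Y/H$, the module $M(X)=M(Y)^H$ is the sum of the $M_\rho$, each taken $\dim\rho^H$ times. Under (N1) it is a single $M_\rho$, and $B(\rho)=B$.

\begin{lem}\label{lem:simple}
A nonzero $M_\rho$ is simple, and $M_\rho\cong M_{\rho'}$ then implies $\rho\cong\rho'$.
\end{lem}

\begin{proof}
The differential module $\pi K(Y)$ over $K(x)$ has irreducible monodromy. So the quotient of $\pi\M$ by a nonzero $\mathcal D$-submodule is a torsion $K[x]$-module. Let $b\in K^\times$ and $z=x-b$. Then $\M\otimes K[[z]]$ embeds in a finite sum of modules $K[[z]]$ and $z^\alpha K((z))$ with $\alpha\notin\Z$. These are simple over $K[[z]]\langle d/dz\rangle$ and have no $z$-torsion, so no subquotient of their sum has $z$-torsion. The quotient therefore vanishes, and $\pi\M$ is simple.

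If $M_\rho\ne0$, it follows that $\pi\M$ embeds in $M_\rho$. Clearing denominators shows that it lies in every nonzero $\mathcal D$-submodule. So $M_\rho$ is simple, and it determines $\pi\M$ and hence $\rho$.
\end{proof}

\subsection{Large Galois Groups}
Let $\G\subseteq\GL_n(K)$ be the Galois group of a difference module, with Lie algebra $\g$. We use the following facts from \cite[Chapter 1 and Prop.\ 4.1]{vdPS}.
\begin{itemize}
\item Representations of $\G$ correspond to the modules in the tensor category generated by the given one.
\item The group $\G/\G^\circ$ is cyclic, and $A\in\G(K(s))$ in a suitable basis.
\item A fundamental matrix of solutions in germs of sequences generates the Picard-Vessiot ring, which has dimension $\dim\G$ over $K(s)$.
\end{itemize}

\begin{prop}\label{prop:large}
Suppose $x$ has a simple zero on $X$, and let $m$ be the number of its zeros and poles there. Let $M_\rho$ be a summand of $M(X)$ of dimension $n\ge2$, and suppose no rotation preserves $B(\rho)$. Its Galois group contains $\SL_n$ in each of these cases:
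\begin{enumerate}
\item $n>8m^2$ and no inversion preserves $B(\rho)$;
\item $M_\rho=M(X)$ and {\rm(N3)} holds.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:simple}, $\G$ is irreducible, hence reductive. Suppose $\G^\circ$ is reducible. Then the cyclic group $\G/\G^\circ$ has a nontrivial eigencharacter on the commutant of $\G^\circ$. This gives $M_\rho\cong M_\rho\otimes L$, with $L$ nontrivial of rank one and finite order. The exponents of $L$ vanish, so $L$ is given by a constant $c\ne1$, and a rotation preserves $B(\rho)$. Hence $\g'=[\g,\g]$ acts irreducibly.

If $K^n$ is self-dual under $\g'$, the invariant bilinear forms make up a $\G$-stable line. Then $M_\rho^*\cong M_\rho\otimes L$ with $L$ of rank one, and comparing spectra shows that an inversion preserves $B(\rho)$.

Apply the Cartan decomposition to $A(s-L)\cdots A(s+L)\in\G(K((s-\theta)))$. It yields a cocharacter $\mu_\theta$ of $\G$ whose weights in any representation are the exponents at $\theta$ of the corresponding module.

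\emph{Claim: on each simple ideal of $\g'$, some $\G$-conjugate of some $\mu_\theta$ acts nontrivially.} Otherwise there is a nonzero $\G$-stable semisimple ideal whose module has all exponents zero. Take a $K[s]$-lattice $\Lambda$ in this module, with localizations $\Lambda_a$ for $a\in K$. Put $\Lambda'_a=\sigma^L\Lambda_{a+L}$ for large $L$. As the exponents vanish, $\Lambda'_a=\Lambda_a$ for all but finitely many $a$. So these define a $K[s]$-lattice $\Lambda'$ with $\sigma\Lambda'=\Lambda'$. There is also a stable lattice $\Lambda_\infty$ at infinity. For large $t$, the $K$-space $\Lambda'\cap s^t\Lambda_\infty$ is nonzero, finite-dimensional and $\sigma$-stable. An eigenvector spans a submodule of rank one. This gives a $\G$-stable line in a semisimple ideal, which is impossible.

\emph{Case (1).} By Lemma \ref{lem:mellin}(4), each $\mu_\theta$ has at most $m$ nonzero weights on $K^n$. Suppose $\g'=\g_1\oplus\g_2$ nontrivially, so that $K^n=K^{n_1}\otimes K^{n_2}$. A cocharacter acting nontrivially on $\g_1$ has at least $n_2$ nonzero weights, and symmetrically. The claim then gives $n\le m^2$. So $\g'$ is simple, say of rank $l$.

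Take a noncentral $\mu_\theta$, and $l$ Weyl conjugates of it whose projections span a Cartan subalgebra of $\g'$. All but at most $lm$ of the weights of $K^n$, counted with multiplicity, vanish on these $l$ cocharacters. They therefore restrict to a single weight of $\g'$. If $n>2lm$, that weight has multiplicity more than $n/2$, so it is Weyl invariant and is zero. But the zero weight space injects into the sum of the weight spaces of the simple roots. Hence $n\le2lm$.

The representation is not self-dual, so $\g'$ has type $A_l$, $D_l$ with $l\ge5$ odd, or $E_6$. Unless $\g'=\mathfrak{sl}_n$, its dimension is at least $l(l+1)/2$, $2^{l-1}$, or $27$ respectively. In each case $l^2\le2n$, and so $n\le8m^2$, a contradiction.

\emph{Case (2).} Under (a), Lemma \ref{lem:mellin}(4) shows that $\mu_{1/e}$ has exactly one nonzero weight, equal to $\pm1$. So $\g$ contains a projector onto a line $Kv$, with kernel $T$ say, and is the sum of its eigenspaces under the adjoint action of this projector. The part of $\g$ in $\Hom(Kv,T)$ sends $v$ onto a subspace $T'$, and $Kv+T'$ is $\g$-stable. Hence $\g\supseteq\Hom(Kv,T)$. Dually $\g\supseteq\Hom(T,Kv)$, and these two spaces generate $\mathfrak{sl}_n$.

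Under (b) with $g\ge4m^2$, case (1) applies because $m\ge3$. If $d=2$ and (a) fails, then $x$ is unramified on $S$. By the claim and Lemma \ref{lem:mellin}(4), $\g'$ contains $\operatorname{diag}(1,0,\dots,0,-1)$. A theorem of Kostant \cite[Thm 1.2]{KatzESDE} says that an irreducible semisimple Lie algebra containing this element is $\mathfrak{sl}_n$, $\mathfrak{so}_n$ or $\mathfrak{sp}_n$. The last two are excluded by self-duality.

Under (c), the spectrum has no repetitions. Lifting eigenvectors order by order splits $M_\rho\otimes K((1/s))$ into lines $L_b$ for $b\in B$. The lines $\Hom(L_b,L_{b'})$ with $b\ne b'$ have distinct spectra, all different from $1$. So the submodule $\g\otimes K((1/s))$ is the sum of its diagonal part and some of these lines. Irreducibility makes the resulting directed graph on $B$ strongly connected, and closure under brackets makes it complete. Thus $\g\supseteq\mathfrak{sl}_n$.
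\end{proof}

\begin{lem}\label{lem:product}
Let $M_1,\dots,M_t$ be as in Proposition \ref{prop:large}, with dimensions $n_a$ and branch multisets $B_a$. For $a\ne a'$, suppose that no rotation or inversion carries $B_a$ onto $B_{a'}$. If $B_a=B_{a'}$, suppose also that the two modules fall under case {\rm(1)} and come from non-isomorphic representations for the same curve. Then the Galois group of $\bigoplus M_a$ contains $\prod\SL_{n_a}$.
\end{lem}

\begin{proof}
Otherwise Goursat's lemma for Lie algebras gives $a\ne a'$ such that $K^{n_{a'}}$ is isomorphic to $K^{n_a}$ or its dual under $[\g,\g]$. The intertwiners form a $\G$-stable line. So $M_{a'}$ is $M_a\otimes L$ or $M_a^*\otimes L$, with $L$ of rank one. Comparing spectra, we must have the first form, with $L$ of spectrum $1$ and $B_a=B_{a'}$. Both modules then have at most $m<n_a/2$ nonzero exponents at each point, so the exponents of $L$ vanish. Hence $L$ is trivial, contrary to Lemma \ref{lem:simple}.
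\end{proof}

\section{The Group Generated by the Cartier Operators}\label{Groups}

\subsection{Zariski Density}\label{Density}
We work with a sequence of data in characteristics $p\to\infty$, and a nonprincipal ultrafilter on the index set. The index is suppressed. \emph{Bounded} means bounded independently of the index, and conclusions hold for almost all indices. The ultraproduct $K$ of the fields $k=\overline\F_p$ is algebraically closed of characteristic zero.

Covers of bounded degree and genus are defined by boundedly many equations of bounded degree. So a sequence of them defines a cover over $K$, with the same Galois group and ramification type. Functions and forms with boundedly many poles of bounded order pass to the ultraproduct in the same way (see \cite{vdDS}).

For $a=1,\dots,t$, let $Y_a\to\PP^1$ be a Galois cover over $k$ with fixed group $G_a$ and bounded genus. Let $\pi_a\in k[G_a]$ be a primitive idempotent, and let $M_a=\pi_aM(Y_a)$ over $K$. Assume that the Galois group $\G$ of $\bigoplus M_a$ contains $\prod\SL_{n_a}$. We have $\psi_i\pi_a=\pi'_a\psi_i$, where $\pi_a'$ is obtained by taking $p$th roots of the coefficients. Fix an irrational $\theta\in(0,1)$ and a basis of each $\pi'_aV_\theta(Y_a)$.

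For each $a$, take a finite list $E_a$ of forms in $\pi_a\Omega_N$, with $N$ bounded, whose classes in $M_a$ are linearly independent over $K(s)$. For a digit $i$ near $\theta p$, let $F_a(i)$ be the matrix of $\psi_i$ on $E_a$, with its entries raised to the $p$th power. A \emph{test} consists of such lists and a nonzero polynomial $Q$ over $k$ of bounded degree, homogeneous in each of $t$ matrix variables. The digit $i$ \emph{passes} if $Q(F_1(i),\dots,F_t(i))\ne0$.

\begin{prop}\label{prop:dense}
Given finitely many tests and a fixed $L$, there are $L$ consecutive digits at bounded distance from $\theta p$ that pass every test.
\end{prop}

\begin{proof}
Let $s_0\in K$ be the class of $\lfloor\theta p\rfloor$. For each fixed $j\ge0$, take the $p$th powers of the coordinates of $\psi_{\lfloor\theta p\rfloor+j}$. By Lemma \ref{lem:onto} they define a $K$-linear map $\Phi_j$ from $\bigoplus\pi_a\Omega(U)$ to a finite-dimensional space. It respects the direct sum, and it is surjective on $\bigoplus\pi_a\Omega_N$ for a fixed large $N$. It kills $df-(s_0+j)f\,dx/x$, and $\Phi_{j+1}(\omega)=\Phi_j(x^{-1}\omega)$.

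Choose a basis of $\bigoplus M_a$, adapted to the sum, in which $A\in\G(K(s))$. Finitely many relations modulo $\nabla$ express in this basis the action of $\sigma$, the spaces $\pi_a\Omega_N$, and the lists in the tests. For all $j$ beyond some $j_0$, these relations can be specialized at $s=s_0+j$ and $A(s_0+j)$ is invertible. Evaluated on the specialized basis, $\Phi_j$ becomes a block diagonal matrix of full row rank, and
$$\Phi_{j+1}=\Phi_jA(s_0+j).$$
So $\Phi_j=\Phi_{j_0}\gamma_j$, where $\gamma_j=A(s_0+j_0)\cdots A(s_0+j-1)\in\G$. The sequence $\gamma_j^{-1}$ is a fundamental matrix of solutions. By the dimension of the Picard-Vessiot ring, the Zariski closure of the points $(s_0+j,\gamma_j)$ contains a component of $\mathbb A^1\times\G$.

For a given test, let $J(s)$ be the block matrix of coordinates of its lists. It has full column rank. For $0\le u<L$, consider the rational function
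$$(s,\gamma)\longmapsto Q\bigl(\Phi_{j_0}\,\gamma\,A(s)\cdots A(s+u-1)\,J(s+u)\bigr).$$
Fix a general $s$. As $\gamma$ runs over $\prod\GL_{n_a}$, the argument of $Q$ runs over a dense set of block matrices. Since $Q$ is homogeneous in each block, the function is not identically zero on any coset of $\prod\SL_{n_a}$. So the product of these functions, over all tests and all $u$, is nonzero on each component of $\mathbb A^1\times\G$. It is therefore nonzero at some $(s_0+j,\gamma_j)$, and the digits $\lfloor\theta p\rfloor+j+u$ pass.
\end{proof}

\subsection{Finite Linear Groups}
We use this case of the theorem of Larsen and Pink \cite[Thm 0.5]{LP}. For each $n\ge2$ there is $\Delta$, independent of $p$, with the following property. A finite subgroup of $\PGL_n(k)$ that lies on no hypersurface of degree at most $\Delta$ is conjugate to a group between $\PSL_n(q')$ and $\PGL_n(q')$, or between $\mathrm{PSU}_n(q')$ and $\mathrm{PGU}_n(q')$, for some power $q'$ of $p$.

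\begin{lem}\label{lem:finite}
Let $\Gamma\subseteq\prod_{j=1}^t\GL_{n_j}(\F_{q_j})$ be a subgroup, where $n_j\ge2$ and the $q_j$ are powers of $p$. A \emph{coordinate} is a map $\gamma\mapsto\tau(\gamma_j)$ given by an index $j$ and an embedding $\tau:\F_{q_j}\to k$. Suppose that no nonzero polynomial of degree at most $\Delta$ in one or two distinct coordinates, homogeneous in each, vanishes on $\Gamma$. If $\Delta$ and $p$ are large in terms of the $n_j$, then $\Gamma\supseteq\prod\SL_{n_j}(\F_{q_j})$.
\end{lem}

\begin{proof}
First let $t=1$, and let $\overline\Gamma$ be the image in $\PGL_n(\F_q)$. The function $\chi(\gamma)=\tr(\gamma)\tr(\gamma^{-1})$ is nonconstant on $\PGL_n$. On $\overline\Gamma$ it takes values in $\F_q\cap\F_{q'}$, with $q'$ as above. These values generate $\F_q$, since otherwise $\chi(\gamma)=\chi(\tau\gamma)$ for some $\tau\ne1$, which is a forbidden relation. So $q'\ge q$ and $|\overline\Gamma|\ge q^{n^2-1}/2n$. Thus $\overline\Gamma$ has index at most $2n<p$. It contains every element of order $p$, and hence contains $\PSL_n(\F_q)$.

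In general, the commutator subgroup of $\overline\Gamma$ maps onto each $\PSL_{n_j}(\F_{q_j})$. If it is not the whole product, its image in two of the factors is the graph of an isomorphism. That isomorphism is composed of a field isomorphism $\tau$, a conjugation, and possibly the inverse transpose. Since $\overline\Gamma$ normalizes the graph, $\chi(\gamma_{j'})=\chi(\tau\gamma_j)$ on all of $\Gamma$, which is again forbidden. So $\overline\Gamma\supseteq\prod\PSL_{n_j}(\F_{q_j})$. Taking commutators finishes the proof.
\end{proof}

\begin{lem}\label{lem:affine}
Let $p\ge5$ and $n\ge2$. A group of affine maps of $\F_q^n$ whose linear parts form $\SL_n(\F_q)$ is transitive on the points that it does not fix.
\end{lem}

\begin{proof}
If the group contains one nonzero translation, it contains all of them. Otherwise it is isomorphic to $\SL_n(\F_q)$, and it suffices to find a fixed point. For even $n$, take the fixed point of the central element $-1$. For odd $n$, let $z_j$ be diagonal with entry $1$ in place $j$ and $-1$ elsewhere. The $z_j$ generate a $2$-group, so they have a common fixed point. The copy of $\SL_{n-1}$ commuting with $z_j$ acts by translations on the fixed line of $z_j$, hence trivially because it is perfect. These copies generate $\SL_n$.
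\end{proof}

\section{State Complexity}\label{Complexity}

\subsection{The States of a Nondegenerate Series}

\begin{thm}\label{thm:states}
Let $y$ be nondegenerate, let $p$ be large in terms of $d$ and $h$, and let $\theta$ lie in a chamber with $\delta(\theta)\ge2$. Put $V=V_\theta(\F_q)$ and $W=W_\theta(\F_q)$.
\begin{enumerate}
\item Every element of $\SL(V)$ is induced by a word.
\item Every irrational form in $W$ with residue vector in $\mathcal R$ is a state.
\item $R'=O(pR)$.
\end{enumerate}
\end{thm}

\begin{proof}
It suffices to prove this along any sequence as in Section \ref{Density}. We may assume that the ramification type and the chamber are constant, and that $\theta$ is a fixed irrational number. Conditions (N1) and (N3), and the absence of rotations, pass to $K$. So Proposition \ref{prop:large} applies to $M(X)$. By Lemma \ref{lem:mellin}(1) and (4), we may use as a list in a test either a basis of $V$, or a single nonzero form of trace zero in $\Omega_N$. If $\tau\ne1$ is an automorphism of $\F_q$, possibly depending on the index, then (N2) lets us apply Lemma \ref{lem:product} to $X$ and its conjugate $X^\tau$.

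\emph{Step 1: the group.} Call $i$ \emph{good} if $[i/p,(i+1)/p]$ lies in the chamber and $\psi_i$ is bijective on $V$. By \eqref{eq:move}, $\psi_i$ is then bijective on $W$. The good $\psi_i$ generate a finite group $\widetilde\Gamma$ of semilinear maps of $W$, and each of its elements is a word. The subgroup $\Gamma$ of $\F_q$-linear elements consists of words of length divisible by $r$, so it sends states to states.

Let $F(i)$ be the matrix attached to a basis of $V$. The determinant test in Proposition \ref{prop:dense} gives consecutive good digits $i_0$ and $i_0+1$. For every good $i$, the element $\psi_{i_0}^{-1}\psi_i\in\Gamma$ has matrix $F(i_0)^{-1}F(i)$ on $V$. The matrix attached to $X^\tau$ is $\tau(F(i))$. So Proposition \ref{prop:dense}, for $X$ and for the pairs $(X,X^\tau)$, verifies the hypothesis of Lemma \ref{lem:finite}. This proves (1).

Let $\Gamma_1\subseteq\Gamma$ consist of the elements that preserve all residues and have determinant $1$ on $V$. It is normal in $\widetilde\Gamma$. By \eqref{eq:move}, the action on residues is through a solvable group, so $\Gamma_1$ maps onto the perfect group $\SL(V)$.

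\emph{Step 2: every form in $W$ fixed by $\Gamma_1$ is rational.} Let $W^0$ be the space of fixed forms of trace zero, and suppose $W^0\ne0$. It is stable under $\widetilde\Gamma$. The residue map is injective on it, because $W^0\cap V=0$.

If $i$ and $i+1$ are good, then $\psi_i^{-1}\psi_{i+1}$ multiplies the residue at $P$ by $x(P)^{-1}$. So its restriction to $W^0$ does not depend on $i$. Let $\xi\in W^0\otimes k$ be an eigenvector, with eigenvalue $\lambda$. The form $\xi'=(x^{-1}-\lambda)\xi$ is nonzero, has trace zero, and is regular on $U$. It satisfies $\psi_i\xi'=0$ whenever $i$ and $i+1$ are good. This contradicts Proposition \ref{prop:dense}, applied to the determinant test and a test on $\xi'$.

\emph{Step 3: reaching $W$.} Let $\omega$ be an irrational state, with trace zero part $\omega^0$. Choose a nonzero polynomial $u(x)$ of bounded degree such that $u\omega^0$ is regular on $U$. By Proposition \ref{prop:dense}, $\psi_i(u\omega^0)\ne0$ for any fixed number of consecutive digits $i$ near $\theta p$. Each such form is a combination of the $\psi_{i-c}\,\omega^0$ with $0\le c\le\deg u$. So $\psi_i\omega$ is irrational for any fixed number of digits near $\theta p$, and these forms lie in $W$.

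Put $T=\psi_{i_0}^{-1}\psi_{i_0+1}$. The element $\psi_{i_0}T^{i-i_0}\in\widetilde\Gamma$ has the same action on residues as $\psi_i$, and the same semilinearity. If $\omega$ has $\ell\ge1$, its poles on $U$ are simple. Then $(\psi_{i_0}T^{i-i_0})^{-1}\psi_i\omega$ is an irrational state in $W$ with the same residue vector as $\omega$.

So each fiber of the residue map on $W$ over $\mathcal R$ contains an irrational state. Apply Lemma \ref{lem:affine} to the action of $\Gamma_1$ on this fiber. By Step 2, the orbit of that state contains every irrational form in the fiber. This proves (2).

\emph{Step 4: residues.} For $P\in Z$ we have $\res_P(x^{-j}\eta)=x(P)^{-j}Q_P(j)$, where $Q_P$ is a polynomial of degree less than $h$. Let $D$ be the least common multiple of the orders of those $x(P)$ with $Q_P\ne0$. Then $R'=O(pD)$. By Step 3 there is a digit $i$, a root of no nonzero $Q_P$, such that $\psi_i\eta\in W$ is irrational. The irrational states $T^c\psi_{i_0}^{-1}\psi_i\eta$ have $D$ different residue vectors. So $R\ge D$, which proves (3).
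\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\delta\ge2$, Theorem \ref{thm:states}(3) gives $R'=O(Rq^{\delta-1})$. So Proposition \ref{prop:upper} gives the upper bound. For each vector in $\mathcal R$ and each of the $\kappa$ maximal chambers, the corresponding fiber has $q^\delta$ elements, and at most one of them is rational. The others are states by Theorem \ref{thm:states}(2). By Lemma \ref{lem:walls}, fibers from different chambers share at most $q^{\delta-1}$ elements. This gives the lower bound.
\end{proof}

\begin{rem}\label{rem:R}
The group $\Gamma$ preserves irrationality. It contains $T$, and also $(\psi_{i_0}T^{-i_0})^{-r}$, which raises residues to the $q$th power. So if the poles of $\eta$ on $U$ are simple, the residue vectors of all states form one orbit. In that case, under the hypotheses of Theorem \ref{thm:main}, $R$ is the number of distinct vectors $\bigl((x(P)^j\res_P\eta)^{q^\ell}\bigr)_{P\in U}$ with $j,\ell\ge0$.
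\end{rem}

\begin{cor}\label{cor:zero}
Under the hypotheses of Theorem \ref{thm:main}, suppose that $y\,dx$ has no poles on $U$ and that $\delta(\theta)<\delta$ on some chamber. Then ${\bf a}(n)=0$ on a set of natural density one.
\end{cor}

\begin{proof}
Let $V$ belong to a maximal chamber. One digit sends every state into $V$. Passing through a smaller chamber and back gives a word $w$ that is singular on $V$. Let $u$ be a word of least rank among those preserving $V$. If $uV\ne0$, choose $\gamma\in\SL(V)$ moving a nonzero vector of $uV$ into $\ker w$. Then $w\gamma u$ has smaller rank. So some word kills every state, and almost every $n$ contains that word in its expansion.
\end{proof}

\subsection{Variation with the Prime}

\begin{proof}[Proof of Theorem \ref{thm:general}]
In this proof $O(1)$ depends only on $d$, while $p$ is large in terms of $y$. Reduce the Galois closure $Y$, with $X=Y/H$, at a place of $\overline\Q$ above $p$. The operator $\psi_i$ sends $\rho$-isotypic forms to $\rho'$-isotypic forms, where the \emph{twist} $\rho'$ is obtained by taking $p$th roots. Its local numbers $\alpha'$ satisfy $p\alpha'\equiv\alpha\pmod 1$.

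Let $\Omega'$ consist of the forms on $Y$, regular on $U$, with $\nu_P\ge-e_P$ on $S$. The spaces $\Omega'$ and $V_\theta(Y)$ differ from the space of holomorphic forms by $O(1)$ dimensions. By the Chevalley-Weil formula (see \cite{Kani}), the multiplicity of $\rho$ in each of them is $\sum_{b,\alpha}\alpha+O(1)$.

\emph{Upper bound.} The space $\Omega'$ is stable under every $\psi_i$ and contains every $\psi_i\eta$. The $\overline\Q[\vartheta][G]$-module generated by the trace zero part of $\eta$ is torsion-free over $\overline\Q[\vartheta]$, by Lemma \ref{lem:mellin}(4). So it is isomorphic to $(\bigoplus\rho_a)\otimes\overline\Q[\vartheta]$. Modulo $p$ we have $\psi_i\vartheta=i\psi_i$. Hence the trace zero part of each state with $\ell\ge1$ lies in a homomorphic image of an iterated twist of $\bigoplus\rho_a$.

Let $f_0$ be the order of $p$ modulo $|G|$. All but $p^{O(1)}$ states lie in $w\Omega'$ for one of the $p^{f_0}$ words $w$ of length $f_0$. Such a word passes through every twist of $\rho$, so $\rho$ has multiplicity at most $\delta_p(\rho)+O(1)$ in $w\Omega'$. The states in $w\Omega'$ therefore lie on a variety of dimension at most $\sum\delta_p(\rho_a)+O(1)$, with degree bounded in terms of $y$. Counting its $\F_p$-points gives the upper bound.

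\emph{Lower bound.} Fix an irrational $\theta$, and put $V_\rho=\Hom_G(\rho,V_\theta(Y))$. Let $n_\rho=\delta_p(\rho)+O(1)$ be the least dimension of $V_{\rho'}$ over the iterated twists $\rho'$ of $\rho$. Choose $C_1(d)\ge32d^2$ so that $|B(\rho)|>C_1(d)$ implies $n_\rho>d$. Let $\mathcal P$ be the set of Galois conjugates of those $\rho_a$ with $|B(\rho_a)|>C_1(d)$. The other $\rho_a$ contribute $O(1)$ to the sum. Galois conjugate representations have the same branch multiset, so Proposition \ref{prop:large}(1) and Lemma \ref{lem:product} apply to the $M_\rho$ with $\rho\in\mathcal P$. We may thus use Proposition \ref{prop:dense} along any sequence of primes.

As $y$ has rational coefficients, $\bigoplus_{\rho\in\mathcal P}V_\rho\otimes\rho^H$ is a summand of $V_\theta(X)$ defined over $\F_p$. Let $V$ be its set of $\F_p$-points. Choose $f$, bounded in terms of $y$, such that $Y$, the action of $G$, and all the representations are defined over $\F_{p^f}$. A word $u$ of length $f$, with digits near $\theta p$, is $\F_p$-linear on $V$, and its linear extension has the form $\bigoplus u_\rho\otimes1$.

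Up to Frobenius twists of the entries, $u_\rho$ is a product of $f$ matrices $F_{\rho'}(i)$, one for each digit. At each position, different $\rho$ use different $\rho'$. Products of arbitrary matrices of these shapes fill the variety of matrices of rank at most $n_\rho$. Now take a polynomial of bounded degree, homogeneous in each $u_\rho$, that is nonzero on the product of these varieties. Choosing the digits one at a time by Proposition \ref{prop:dense}, we find a word at which it does not vanish.

In particular there is a word $u$ with $\operatorname{rank}u_\rho^2=n_\rho$ for all $\rho$. Let $\varepsilon$ be an idempotent power of $u$. The words $\varepsilon u'\varepsilon$, with $u'$ of length $f$, that are bijective on $\varepsilon V$ generate a group $\Gamma$. It commutes with the Hecke algebra $k[H\backslash G/H]$, whose image is semisimple and defined over $\F_p$. The units of the commutant on $\varepsilon V$ form a product $\prod\GL_{n_j}(\F_{q_j})$, whose coordinates are the actions on the spaces $\varepsilon V_\rho$. By the previous paragraph and Lemma \ref{lem:finite}, $\Gamma\supseteq\prod\SL_{n_j}(\F_{q_j})$.

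Let $m_\rho$ be the number of $a$ with $\rho_a\cong\rho$. Expand the $\rho$-isotypic part of $\eta$ in a basis of $\rho^H$. By the definition of the $\rho_a$, some $m_\rho$ of the coefficients are linearly independent in $M_\rho$. Use these as the lists for the first digit. The same argument then gives a word $u'$ of length $f$ such that the component of $\varepsilon u'\eta$ in $\varepsilon V_\rho\otimes\rho^H$ has rank at least $m_\rho$, for every $\rho\in\mathcal P$. These ranks are at most $d<n_\rho$. So the $\Gamma$-orbit of the projection of this state to $V$ has at least $2^{-d}p^{\sum m_\rho n_\rho}$ elements. This proves the lower bound.
\end{proof}

\section{Examples}\label{Examples}

\begin{exa}
$y=1/\sqrt f$, with $f$ as in Corollary \ref{cor:sqrt}.
\end{exa}

The function $x$ has two simple zeros and one double pole, so (N3)(a) holds. The multiset $B$ is the set of roots of $f$, and the hypothesis on $f$ says that no rotation preserves it. For $0<\theta<1/2$, the space $V=V_\theta$ has basis $\eta,x\eta,\dots,x^g\eta$. For $1/2<\theta<1$ the last vector is omitted. By \eqref{eq:move}, every state lies in $V$. All nonzero elements of $V(\F_p)$ are states by Theorem \ref{thm:states}, and zero is a state by the proof of Corollary \ref{cor:zero}. This proves Corollary \ref{cor:sqrt}.

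The condition on rotations cannot be dropped. For $f=1-4x^3$, Bridy found $2p-1$ states rather than $p^2$.

\begin{exa}
$y=x\varphi(y)$, with $\varphi\in\Z[y]$ squarefree of degree $d\ge3$ and $\varphi(0)\ne0$.
\end{exa}

These series count simply generated trees. The curve is the $y$-line, and $x=y/\varphi(y)$ has $d$ simple poles and zeros of orders $1$ and $d-1$. The Galois group is transitive and contains a $(d-1)$-cycle, so (N1) holds, as does (N3)(a). Here $\delta(\theta)=\lceil(d-1)\theta\rceil$ and $\kappa=R=1$. So if no rotation preserves the critical values of $\varphi(y)/y$, then
$$N_p({\bf a}\bmod p)=p^{d-1}+O(p^{d-2}),$$
and each large prime divides ${\bf a}(n)$ for almost all $n$. For $\varphi=1+y+y^2+y^3$ the critical values have sum $11/4\ne0$, so there is no such rotation. Counting plane trees of out-degree at most three modulo $p$ therefore takes $p^2+O(p)$ states.

\begin{exa}
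$y=f^{1/3}$, with $f\in\Q[x]$ squarefree of degree $D$ and $f(0)=1$.
\end{exa}

Suppose that no rotation or inversion preserves the roots of $f$. There is one representation $\rho_a$, and $\alpha=2/3$ at each root. By Theorem \ref{thm:general}, for large $p$,
$$N_p({\bf a}\bmod p)=\begin{cases}p^{2D/3+O(1)}&\text{if }p\equiv1\pmod3,\\ p^{D/3+O(1)}&\text{if }p\equiv2\pmod3,\end{cases}$$
with absolute implied constants.

\begin{rem}
Our argument gives no explicit value of $p_0$, and it says nothing about a fixed small characteristic. Theorem \ref{thm:main} also omits the case $\delta=1$, where $\SL(V)$ is trivial and one must instead find the order of a subgroup of $\F_q^\times$.
\end{rem}

\end{document}
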